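# A short proof that the Gromov–Hausdorff space is homeomorphic to Hilbert space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishiki recently proved that the Gromov–Hausdorff space $\mathcal M$ is homeomorphic to $\ell^2$. The main difficulty is to show that $\mathcal M$ is an absolute retract. We give a short proof, using global formulas that exhibit $\mathcal M$ as a retract of a hyperspace modulo a compact group. The proof uses no selection theorem, spectral perturbation theory, local models or homotopies.

## 1. Introduction

Let $\mathcal M$ be the space of isometry classes of nonempty compact metric spaces, with the Gromov–Hausdorff distance $d_{GH}$. Antonyan asked whether $\mathcal M$ is an absolute retract for metrizable spaces (an AR), and whether it is homeomorphic to $\ell^2$ [3]. He proved that the subspace represented by compact subsets of $\mathbb R^n$ is a Hilbert cube minus a point [4]. In September 2026 Ishiki answered both questions [8].

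**Theorem A (Ishiki).** *The space $\mathcal M$ is homeomorphic to $\ell^2$.*

To my knowledge, the four-part proof in [8] is the only previous one. Its first three parts establish the AR property. We replace them by a direct proof of the following statement. Here $\mathcal K(E)$ is the space of nonempty compact subsets of $E$, topologized by the Hausdorff distance $d_H$ of any compatible metric.

**Theorem B.** *There are a countable product $G$ of finite-dimensional orthogonal groups, a continuous linear action of $G$ on $E=(\ell^2)^{\mathbb N}$, and continuous maps*
$$\mathcal M\xrightarrow{\ \Phi\ }\mathcal K(E)/G\xrightarrow{\ \Psi\ }\mathcal M\qquad\text{with}\qquad \Psi\circ\Phi=\mathrm{id}_{\mathcal M}.$$

The idea is to encode the metric of $X$ by countably many positive semidefinite kernels. Each kernel depends continuously on $X$, and its rank has a bound independent of $X$. Such a kernel determines a map from $X$ to a Euclidean space, uniquely up to an orthogonal transformation.

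### What is new

The proof differs from [8] in three places.

1. **The measure.** Part I of [8] chooses an invariant measure on each $X$ continuously. It uses the Gromov–Hausdorff–Prokhorov space, Haar averaging, openness of the map that forgets the measure, the Banakh–Radul selection theorem, and barycentres of laws on fibres. Our measure is the unique maximizer of an explicit function (Section 3).

2. **The coordinates.** Part II of [8] builds local models using spectral gaps, Riesz projections, the Anselone–Palmer perturbation theorem, aligned bases and varying norms. We use one formula valid on all of $\mathcal M$. Its continuity follows from the Weierstrass approximation theorem (Section 4).

3. **The retraction.** Part III of [8] embeds the varying norms in one Banach space and glues the local models. This recovers $X$ only approximately, so controlled homotopies and three theorems of Hanner are then needed. We recover $X$ exactly (Section 5).

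Several ideas are taken from [8]. These are applying the distance operator of [9] to normalized bump functions, passing to a hyperspace modulo orthogonal groups, and verifying Toruńczyk's criterion by products with equilateral spaces. Section 6 is a condensed form of Ishiki's argument for that last step. No result of [8] is assumed.

The idea of choosing an invariant measure as a canonical centre of the convex set of probability measures appears in Niemiec's work [10]. We use a different centre, whose continuity is easy to check. Summing convex functions to gain strict convexity is a familiar device from renorming theory.

### Results used

Beyond textbook material we use three classical theorems. None of them concerns the Gromov–Hausdorff distance. The proof in [8] also uses all three, the second in an equivariant form.

**(T)** (Toruńczyk [11].) Let $M$ be a nonempty complete separable metric AR, and let $I^\infty=[0,1]^{\mathbb N}$. Suppose that for every open cover $\mathcal U$ of $M$ and all continuous maps $f_1,f_2,\ldots:I^\infty\to M$, there are continuous maps $g_i:I^\infty\to M$, each $\mathcal U$-close to $f_i$, whose images form a discrete family. Then $M$ is homeomorphic to $\ell^2$.

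Here *$\mathcal U$-close* means that for every $t$, some member of $\mathcal U$ contains both $f_i(t)$ and $g_i(t)$. A family is *discrete* if every point has a neighbourhood meeting at most one member.

**(C)** (Curtis [7, Theorem 1.6].) If $E$ is a nonempty connected, locally path-connected metrizable space, then $\mathcal K(E)$ is an AR.

**(A)** (Antonyan [1, Theorem 8 and Corollary 1].) Let $G$ be a compact metrizable group and $W$ a metrizable $G$-space. Suppose that $W$ is an equivariant retract of every metrizable $G$-space containing it as a closed invariant subspace. Then $W/G$ is an AR.

We also use these standard facts about $\mathcal M$ (see [6, Chapter 7] and [12]).

- $\mathcal M$ is complete and separable.
- $2d_{GH}(X,Y)$ is the infimum of the distortions of correspondences between $X$ and $Y$.
- If $X_i\to X$ in $\mathcal M$, then these spaces have isometric copies in one compact metric space $Z$ with $d_H(X_i,X)\to0$.

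We write "$X_i\to X$ in $Z$" for Hausdorff convergence of compact subsets of a compact metric space $Z$. All compact metric spaces are nonempty, and their metrics are denoted by $d$. We put $\mathbb N=\{1,2,\dots\}$ and $t_+=\max\{t,0\}$.

## 2. Natural functions

A *natural function* $f$ of $p\ge0$ variables assigns to each compact metric space $X$ a function $f_X:X^p\to\mathbb R$. We require the assignment to be compatible with surjective isometries, and
$$f_{X_i}(x_i)\to f_X(x)\quad\text{whenever } X_i\to X\text{ in }Z\ \text{ and }\ X_i^p\ni x_i\to x\in X^p.$$
Each $f_X$ is then continuous. The metric $d$ is natural, and a natural function of no variables is just a continuous function on $\mathcal M$. We often omit the subscript $X$.

A *natural measure* assigns to each $X$ a Borel probability measure $\mu_X$, compatibly with surjective isometries, so that $\mu_{X_i}\to\mu_X$ weakly on $Z$ whenever $X_i\to X$ in $Z$.

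**Lemma 1.** *Natural functions are closed under the following operations:*

- (a) *renaming variables, adding unused variables, and substituting finitely many natural functions into a continuous function;*
- (b) *taking the maximum or minimum over a variable;*
- (c) *integrating a variable against a natural measure;*
- (d) *passing to a limit $f=\lim_m f^m$ with $|f_X-f^m_X|\le\delta_m\beta(X)$ for all $X$, where $\delta_m\to0$ and $\beta$ is continuous on $\mathcal M$.*

*Proof.* Part (a) is immediate. So is (d), since $\beta$ is bounded along every convergent sequence.

For (b) and (c), let $f(x,y)$ be natural, where $y$ is the variable to be removed. Let $X_i\to X$ in $Z$ and $x_i\to x$. Extend $f_X(x,\cdot)$ to a continuous function $g$ on $Z$. Then
$$\max_{y\in X_i}|f_{X_i}(x_i,y)-g(y)|\to0 .$$
Otherwise, along a subsequence, the difference would stay bounded away from $0$ at points $y_i\in X_i$ converging to some $y\in X$, contrary to naturality. It remains to note that $\max_{X_i}g\to\max_Xg$, that the same holds for minima, and that $\int g\,d\mu_{X_i}\to\int g\,d\mu_X$. ∎

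## 3. A natural measure

**Lemma 2.** *There is a natural function $F$ of one variable such that $F_K$ is strictly convex whenever $K$ is a compact convex subset of a normed space.*

*Proof.* For a compact metric space $K$ and a tuple $v\in K^n$, let $\rho(v)=\max_{w\in K}\min_l d(w,v_l)$ be its covering radius. Put
$$F^n_K(u)=\max_{v\in K^n}\Big(\frac1{n^2}\sum_{l=1}^n d(u,v_l)-\rho(v)\Big),\qquad F=\sum_{n\ge1}2^{-n}F^n .$$
Since $|F_K^n|\le\operatorname{diam}K$, Lemma 1 shows that $F$ is natural.

Now let $K$ be convex. Each $F^n_K$ is a maximum of convex functions, so it is convex. Take $a\ne b$ in $K$, and put $z=(a+b)/2$ and $\delta=\|a-b\|/4$. Choose $n$ so large that $\operatorname{diam}K/n<\delta$ and some $n$-tuple has covering radius less than $\delta$. Then $F^n_K(z)>-\delta$. So a tuple $v$ attaining the maximum at $z$ satisfies
$$\rho(v)\le \operatorname{diam}K/n-F^n_K(z)<2\delta .$$
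Hence, for some $l$,
$$\|z-v_l\|<2\delta=\tfrac12\|a-b\|\le\tfrac12\big(\|a-v_l\|+\|b-v_l\|\big).$$
For every other $l$, the weak inequality between the two outer terms holds by convexity of the norm. Using the same tuple $v$ at $a$ and at $b$ gives $F^n_K(z)<\frac12\big(F^n_K(a)+F^n_K(b)\big)$. Thus $F_K$ is strictly convex. ∎

**Lemma 3.** *Let $\varepsilon>0$ and $\theta(x,y)=(\varepsilon-d(x,y))_+$. There is a natural measure $\mu$ such that $\int\theta(x,y)\,d\mu_X(y)>0$ for all $X$ and all $x\in X$.*

*Proof.* Give the signed measures on $X$ the norm
$$\|\sigma\|=\sup\Big\{\int f\,d\sigma:\ |f|\le1,\ f\text{ is 1-Lipschitz}\Big\}.$$
On the set $P(X)$ of probability measures this norm induces the weak topology [5, §8.3], so $P(X)$ is compact and convex.

If $X\subset Z$, then $P(X)\subset P(Z)$ isometrically, because the test functions extend to $Z$ with the same bounds. For compact $X,Y\subset Z$ we have $d_H(P(X),P(Y))\le d_H(X,Y)$. Indeed, finitely supported measures are dense, and each atom can be moved to a nearest point of the other set. Therefore $X_i\to X$ in $Z$ implies $P(X_i)\to P(X)$ in $P(Z)$.

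For $\nu\in P(X)$ define
$$M_X(\nu)=\min_{x\in X}\int\theta(x,y)\,d\nu(y),\qquad J_X(\nu)=M_X(\nu)\,e^{-F_{P(X)}(\nu)} .$$
The integral is uniformly continuous in $(x,\nu)\in Z\times P(Z)$, and $F$ is natural. Hence
$$J_{X_i}(\nu_i)\to J_X(\nu)\quad\text{whenever }X_i\to X\text{ in }Z\ \text{ and }\ P(X_i)\ni\nu_i\to\nu\in P(X). \tag{1}$$

In particular, $J_X$ is continuous. It is positive at any measure of full support. Since $M_X$ is concave, Lemma 2 shows that $\log J_X$ is strictly concave on the convex set $\{M_X>0\}$. So $J_X$ has a unique maximizer $\mu_X$, and $M_X(\mu_X)>0$. Uniqueness makes $\mu_X$ compatible with isometries.

Finally, let $X_i\to X$ in $Z$, and choose $\nu_i\in P(X_i)$ with $\nu_i\to\mu_X$. Any subsequential limit $\nu$ of $(\mu_{X_i})$ lies in $P(X)$. Since $J_{X_i}(\mu_{X_i})\ge J_{X_i}(\nu_i)$, (1) gives $J_X(\nu)\ge J_X(\mu_X)$, so $\nu=\mu_X$. As $P(Z)$ is compact, $\mu_{X_i}\to\mu_X$. ∎

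## 4. Kernels of bounded rank

Write $\mathbb Z^*=\mathbb Z\setminus\{0\}$. For $n\in\mathbb Z^*$, let $V_n$ be Euclidean space of dimension $4^{|n|}$.

**Lemma 4.** *For every $\varepsilon>0$ there are natural functions $k_n$ of two variables, $n\in\mathbb Z^*$, and a continuous function $\beta$ on $\mathcal M$, such that on every $X$:*

- (i) *$k_n(x,y)=\langle\phi_n(x),\phi_n(y)\rangle$ for some map $\phi_n:X\to V_n$;*
- (ii) *$|k_n|\le2^{-|n|}\beta(X)$;*
- (iii) *$\big|d-\sum_{n}\operatorname{sgn}(n)\,k_n\big|\le2\varepsilon$.*

*Proof.* With $\theta$ and $\mu$ from Lemma 3, put
$$b_x(y)=\frac{\theta(x,y)}{\int\theta(x,z)\,d\mu_X(z)} .$$
This is a natural function of $(x,y)$. For every $x\in X$, the function $b_x$ is a probability density that vanishes outside the $\varepsilon$-ball about $x$.

Let $c=1+\operatorname{diam}X$, and let $T$ be the integral operator on real $L^2(\mu_X)$ with kernel $d/c$. It is self-adjoint and has Hilbert–Schmidt norm at most $1$. Thus the squares of its eigenvalues, counted with multiplicity, sum to at most $1$. We have
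$$c\,\langle b_x,Tb_y\rangle=\iint b_x(s)\,d(s,t)\,b_y(t)\,d\mu_X(s)\,d\mu_X(t),$$
so the triangle inequality gives
$$\big|d(x,y)-c\,\langle b_x,Tb_y\rangle\big|\le2\varepsilon. \tag{2}$$

We now cut $T$ into dyadic pieces. For $n\ge1$ let
$$h_n(t)=\min\{(t-2^{-n})_+,\,2^{-n}\},\qquad h_{-n}(t)=h_n(-t).$$
For $n\geq 1$, the value $h_n(t)$ is the length of the part of $[2^{-n},2^{1-n}]$ lying to the left of $t$. Hence
$$\sum_{n\in\mathbb Z^*}\operatorname{sgn}(n)\,h_n(t)=t\quad\text{uniformly on }[-1,1]. \tag{3}$$
Define
$$k_n(x,y)=c\,\langle b_x,h_n(T)\,b_y\rangle,\qquad \beta(X)=c\,\max_{x\in X}\|b_x\|_2^2 .$$
The function $\beta$ is continuous by Lemma 1.

The operator $h_n(T)$ is positive semidefinite and has norm at most $2^{-|n|}$, which gives (ii). Its rank is at most the number of eigenvalues of $T$ of absolute value greater than $2^{-|n|}$, hence at most $4^{|n|}$. Embedding its range linearly and isometrically in $V_n$, we get (i) with $\phi_n(x)=\sqrt c\;h_n(T)^{1/2}b_x$. Property (iii) follows from (2) and (3).

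It remains to check that $k_n$ is natural. For a polynomial $q$, the function $c\langle b_x,q(T)b_y\rangle$ is a linear combination of iterated integrals of products of natural functions, so it is natural. It differs from $k_n$ by at most $\beta(X)\max_{[-1,1]}|q-h_n|$. Now apply the Weierstrass theorem and Lemma 1(d). ∎

## 5. The retraction

*Proof of Theorem B.* Let $H=\bigoplus_{n\in\mathbb Z^*}V_n\cong\ell^2$ be the Hilbert sum, and put
$$E=H^{\mathbb N},\qquad G=\prod_{j\in\mathbb N}\ \prod_{n\in\mathbb Z^*}O(V_n).$$
A point $u\in E$ has blocks $u_{jn}\in V_n$, and the compact metrizable group $G$ acts block by block. The action is continuous, because on each factor $H$ it is isometric and it is continuous on each finite sum of blocks.

For any sequence $a=(a_j)$ of nonnegative numbers, let
$$Q(a)=\{u:\ |u_{jn}|^2\le2^{-|n|}a_j\ \text{ for all }j,n\}\subset E .$$
In each factor $H$, the tails of these vectors are uniformly small. So convergence in $Q(a)$ is blockwise convergence, and $Q(a)$ is compact.

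**Step 1: the map $\Phi$.** For each $j\in\mathbb N$, apply Lemma 4 with $\varepsilon=2^{-j-1}$ to get kernels $k_{jn}$ and a function $\beta_j$. Call $\phi:X\to E$ a *coordinate map* if
$$\langle\phi_{jn}(x),\phi_{jn}(y)\rangle=k_{jn}(x,y)\qquad\text{for all }j,n\text{ and all }x,y\in X .$$
By (i) and (ii), coordinate maps exist and take values in $Q(a)$ with $a_j=\beta_j(X)$. They are continuous, since
$$|\phi_{jn}(x)-\phi_{jn}(y)|^2=k_{jn}(x,x)-2k_{jn}(x,y)+k_{jn}(y,y).$$
Two families of vectors in $V_n$ with the same inner products differ by an element of $O(V_n)$. So $\phi$ is unique up to $G$, and
$$\Phi(X)=\text{the orbit of }\phi(X)\ \in\ \mathcal K(E)/G$$
depends only on the isometry class of $X$.

To prove continuity, let $X_i\to X$ in $Z$, and choose coordinate maps $\phi^i$ on $X_i$. Their graphs lie in the compact metrizable space $Z\times Q(a)$, where $a_j=\sup_i\beta_j(X_i)<\infty$. Hence every subsequence has a further subsequence along which the graphs converge, in the Hausdorff sense, to a compact set $R$.

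The first projection of $R$ is $X$. If $(x,u),(y,v)\in R$, then these points are limits of points of the graphs, so naturality gives
$$\langle u_{jn},v_{jn}\rangle=k_{jn}(x,y).$$
In particular, if $x=y$, then $|u_{jn}|^2$, $\langle u_{jn},v_{jn}\rangle$ and $|v_{jn}|^2$ all equal $k_{jn}(x,x)$, and so $u=v$. Thus $R$ is the graph of a coordinate map $\phi$ on $X$. Taking second projections gives $\phi^i(X_i)\to\phi(X)$ along the further subsequence. Since the first subsequence was arbitrary, $\Phi(X_i)\to\Phi(X)$.

**Step 2: the map $\Psi$.** Write $[t]_s=\max\{-s,\min\{t,s\}\}$ for the truncation of $t$ to $[-s,s]$. On $E\times E$ define
$$B_j(u,v)=\sum_{n\in\mathbb Z^*}\operatorname{sgn}(n)\langle u_{jn},v_{jn}\rangle,\qquad \kappa=B_1+\sum_{j\ge1}\,[B_{j+1}-B_j]_{2^{1-j}} .$$
Each $B_j$ is a bounded bilinear form on the $j$th factor $H$, and the series for $\kappa$ converges uniformly. So $\kappa$ is continuous, and $\kappa(gu,gv)=\kappa(u,v)$ for all $g\in G$.

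For $K\in\mathcal K(E)$ put
$$\Psi(K)=\{\kappa(u,\cdot)|_K:\ u\in K\}\subset C(K),$$
with the supremum metric. This is a compact metric space, and its isometry class depends only on the orbit of $K$.

To prove continuity, fix a compatible metric on $E$ and let $K_i\to K$. Relate $u\in K_i$ to $u'\in K$ if their distance is at most $d_H(K_i,K)$. This relation is a correspondence. The set $L=K\cup\bigcup_iK_i$ is compact, so $\kappa$ is uniformly continuous on $L\times L$. Hence there are $\eta_i\to0$ such that
$$|\kappa(u,w)-\kappa(u',w')|\le\eta_i$$
whenever $u$ is related to $u'$ and $w$ to $w'$. The induced correspondence between $\Psi(K_i)$ and $\Psi(K)$ has distortion at most $2\eta_i$. So $\Psi$ is continuous, and it descends to a continuous map $\Psi:\mathcal K(E)/G\to\mathcal M$.

**Step 3: $\Psi\circ\Phi=\mathrm{id}$.** Let $\phi$ be a coordinate map on $X$. By (iii),
$$|B_j(\phi(x),\phi(y))-d(x,y)|\le2^{-j}.$$
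So at the pair $(\phi(x),\phi(y))$ we have $|B_{j+1}-B_j|\le2^{1-j}$, and the truncations have no effect. The series for $\kappa$ telescopes and gives
$$\kappa(\phi(x),\phi(y))=d(x,y).$$
Therefore $\Psi(\phi(X))$ is isometric to $\{d(x,\cdot):x\in X\}\subset C(X)$, which is the Kuratowski isometric copy of $X$. ∎

**Corollary 5.** *The space $\mathcal M$ is an AR.*

*Proof.* The space $E$ is a metrizable locally convex vector space, so $\mathcal K(E)$ is an AR by (C). We check the hypothesis of (A) for the induced continuous action of $G$ on $\mathcal K(E)$; compare [2, Proposition 3.1].

Suppose that $\mathcal K(E)$ is a closed invariant subspace of a metrizable $G$-space $Y$. Take any retraction $r:Y\to\mathcal K(E)$ and put
$$\bar r(y)=\bigcup_{g\in G}g^{-1}r(gy).$$
Since $G$ is compact, $y\mapsto\{g^{-1}r(gy):g\in G\}$ is a continuous map into $\mathcal K(\mathcal K(E))$. The union map $\mathcal K(\mathcal K(E))\to\mathcal K(E)$ is also continuous. So $\bar r$ is continuous, and by its formula it is equivariant and fixes $\mathcal K(E)$ pointwise.

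By (A), $\mathcal K(E)/G$ is an AR. By Theorem B, $\Phi$ is an embedding and $\Phi\circ\Psi$ is a retraction onto its image. A retract of an AR is an AR. ∎

## 6. Proof of Theorem A

The space $\mathcal M$ is a complete separable AR. It remains to verify the approximation condition in (T).

Fix an open cover $\mathcal U$ of $\mathcal M$. With the convention $\operatorname{dist}(X,\emptyset)=\infty$, put
$$\lambda(X)=\sup_{U\in\mathcal U}\min\{1,\operatorname{dist}(X,\mathcal M\setminus U)\}.$$
This function is positive and 1-Lipschitz. If $d_{GH}(X,Y)<\lambda(X)$, then some member of $\mathcal U$ contains both $X$ and $Y$.

For $m\ge2$, let $p_m(X)$ be the product of $X$ with the $m$-point space whose nonzero distances all equal $\lambda(X)$. Give this product the maximum metric. A correspondence between $X$ and $Y$ of distortion $\delta$ yields one between $p_m(X)$ and $p_m(Y)$ of distortion at most $\max\{\delta,|\lambda(X)-\lambda(Y)|\}$. So $p_m:\mathcal M\to\mathcal M$ is continuous.

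The projection $p_m(X)\to X$ has distortion at most $\lambda(X)$, so
$$d_{GH}(p_m(X),X)\le\tfrac12\lambda(X).$$
Hence $p_m$ is $\mathcal U$-close to the identity, and $\lambda(p_m(X))\le2\lambda(X)$.

Next define
$$s_m(X)=\max_{x\in X^m}\ \min_{l\ne l'}d(x_l,x_{l'}),\qquad A_m=\{X\in\mathcal M:\ s_m(X)\ge\tfrac12\lambda(X)\}.$$
Each $s_m$ is continuous by Lemma 1. For every $X$ we have $s_m(X)\downarrow0$, by total boundedness. So the sets $A_m$ are closed and decreasing, with empty intersection. In particular, every compact subset of $\mathcal M$ misses $A_m$ for all large $m$. Moreover $p_m(\mathcal M)\subset A_m$, because
$$s_m(p_m(X))\ge\lambda(X)\ge\tfrac12\lambda(p_m(X)).$$

Given continuous maps $f_i:I^\infty\to\mathcal M$, define $g_i=p_{m_i}\circ f_i$. Here $m_1<m_2<\cdots$ are chosen inductively so that $A_{m_i}$ misses the compact set $\bigcup_{l<i}g_l(I^\infty)$. Then $g_i$ is $\mathcal U$-close to $f_i$, and the compact sets $g_i(I^\infty)\subset A_{m_i}$ are pairwise disjoint.

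Every point of $\mathcal M$ lies in some open set $\mathcal M\setminus A_m$, and this set meets only finitely many of the images. Removing those that do not contain the point leaves a neighbourhood meeting at most one image. So the images form a discrete family, and (T) shows that $\mathcal M$ is homeomorphic to $\ell^2$. ∎

## References

1. S. A. Antonyan, *Retraction properties of an orbit space*, Math. USSR-Sb. **65** (1990), 305–321.
2. S. A. Antonyan, *West's problem on equivariant hyperspaces and Banach–Mazur compacta*, Trans. Amer. Math. Soc. **355** (2003), 3379–3404; corrigendum, **358** (2006), 5631–5633.
3. S. A. Antonyan, *The Gromov–Hausdorff hyperspace of a Euclidean space*, Adv. Math. **363** (2020), 106977.
4. S. A. Antonyan, *The Gromov–Hausdorff hyperspace of a Euclidean space, II*, Adv. Math. **393** (2021), 108055.
5. V. I. Bogachev, *Measure Theory*, Vol. II, Springer, 2007.
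6. D. Burago, Yu. Burago and S. Ivanov, *A Course in Metric Geometry*, Amer. Math. Soc., 2001.
7. D. W. Curtis, *Hyperspaces of noncompact metric spaces*, Compositio Math. **40** (1980), 139–152.
8. Y. Ishiki, *The topology of Gromov–Hausdorff space*, arXiv:2609.09639 (2026).
9. C. Maria, S. Oudot and E. Solomon, *Intrinsic topological transforms via the distance kernel embedding*, Proc. 36th Symposium on Computational Geometry, 2020.
10. P. Niemiec, *Central points and measures and dense subsets of compact metric spaces*, arXiv:1105.5706 (2011).
11. H. Toruńczyk, *Characterizing Hilbert space topology*, Fund. Math. **111** (1981), 247–262; correction, **125** (1985), 89–93.
12. A. A. Tuzhilin, *Lectures on Hausdorff and Gromov–Hausdorff distance geometry*, arXiv:2012.00756 (2020).
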